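\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the existence of solitons\\
for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Bellazzini, Benci, Bonanno and
Micheletti on orbitally stable standing waves of the nonlinear
Klein-Gordon equation. Existence and stability of the set of
minimisers of the energy at fixed charge follow from one inequality,
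obtained by dilation, with no growth condition on the potential. To
pass from this set to a single wave, the original proof assumes that
the minimisers are isolated. We remove this assumption: for all but
countably many large charges, each minimiser is orbitally stable.
\end{abstract}

\section{Introduction}

A \emph{solitary wave} is a solution of a field equation whose energy
does not disperse, and a \emph{soliton} is an orbitally stable
solitary wave. We look for solitons of
\begin{equation}
\psi_{tt}-\Delta\psi+W'(\psi)=0,\qquad
\psi:\R\times\R^N\to\C,\quad N\ge2, \tag{NKG}\label{eq}
\end{equation}
where $W(\psi)=F(|\psi|)$ with $F$ of class $C^2$, and
$W'(\psi)=F'(|\psi|)\psi/|\psi|$. We seek them among the
\emph{standing waves} $u(x)e^{-i\omega t}$, whose profile $u>0$ solves
\begin{equation}\label{static}
-\Delta u+F'(u)=\omega^2u .
\end{equation}

General existence results for (\ref{static}) are due to Berestycki
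and Lions \cite{BeLi}. The stability criteria of Shatah \cite{Sh} and
of Grillakis, Shatah and Strauss \cite{GSS} require information on a
branch of solutions. Bellazzini, Benci, Bonanno and Micheletti
\cite{BBBM} gave conditions on the potential alone:
\begin{gather}
F(0)=F'(0)=0,\quad F''(0)=1, \tag{$H_0$}\label{H0}\\
F(s_0)<\tfrac12 s_0^2\quad\text{for some } s_0>0, \tag{$H_1$}\label{H1}\\
F(s)\ge0\quad\text{for all } s\ge0. \tag{$H_2$}\label{H2}
\end{gather}
Our purpose is to give a direct proof of their main result.

\begin{theorem}\label{main}
Under (\ref{H0}), (\ref{H1}) and (\ref{H2}), equation (\ref{eq}) has
nonzero orbitally stable standing waves.
\end{theorem}

There are two things to prove. The first is that the \emph{set} of
minimisers of the energy at fixed charge is nonempty and stable. For
this, \cite{BBBM} modifies $W$ at infinity, passes to a problem with
an $L^2$ constraint, invokes the compactness theorem of \cite{BBGM},
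and then studies the convergence of the phases. Benci and Fortunato
\cite{BF} later gave an abstract argument, which penalises the ratio
energy/charge and applies to $C^1$ functionals with a splitting
property. Here we need only the identity (\ref{square}) and the
inequality (\ref{key}). We use no modified potential, no penalisation,
no polar decomposition, and no continuity or subadditivity of the
minimal energy.

The second is that a \emph{single} orbit is stable, as the definition
in \cite{BBBM} demands. In \cite[Section 3.1]{BBBM} the minimisers are
assumed to be isolated, and this is not derived from
(\ref{H0})--(\ref{H2}). In \cite{BF} a soliton is only required to
belong to a stable set. Results on single minimisers, such as
\cite{Ga19,GG,GL,LRN,WW}, concern equations for which the relevant
solution at a given frequency is unique. We know of no earlier proof
under (\ref{H0})--(\ref{H2}) alone, and we give one in Section
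\ref{single}. A reader who grants the assumption of \cite{BBBM}, or
adopts the definition of \cite{BF}, can omit that section.

\begin{rem}
Several of our tools are borrowed. Stability is deduced from
compactness as in \cite{CL}, and it passes to a separated part of the
set as in \cite{St}. Steps II and III of the compactness proof contain
elementary cases of the lemmas of Lions \cite{Li} and of Brezis and
Lieb \cite{BrLi}. Dilations exclude dichotomy in \cite{BBGM,Shi,JL},
under growth conditions; the argument closest to ours is
\cite[Section 2]{JL}. The phase of a minimiser is treated as in
\cite{Ga10}. In Section \ref{single}, the uniqueness of the multiplier
outside a countable set follows \cite{DST}, the use of $u$ as
independent variable is classical (see \cite{PS}), the test functions
$u'\eta$ appear in \cite{CC}, and the slope argument is that of
\cite{GSS}. Analyticity in the frequency is used in \cite{GL,LRN,WW}
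for analytic nonlinearities, whereas our $F$ is only $C^2$.
\end{rem}

\section{Statement of the main results}

\subsection{The equation as a dynamical system}

We assume (\ref{H0})--(\ref{H2}) throughout and take $F$ even. We
write $\|\cdot\|$ for the $L^2$ norm and $C$ for positive constants.
The phase space is $X=H^1(\R^N,\C)\times L^2(\R^N,\C)$, with distance
$d$. Put
$$
T(\psi)=\tfrac12\|\nabla\psi\|^2,\qquad
K(\psi)=T(\psi)+\int W(\psi)\,dx\in[0,\infty].
$$
The energy and the charge of $\Psi=(\psi,\varphi)\in X$ are
$$
\E(\Psi)=K(\psi)+\tfrac12\|\varphi\|^2,\qquad
\Ch(\Psi)=-\mathrm{Im}\int\varphi\,\overline\psi\,dx
$$
(the sign of $\Ch$ is opposite to that in \cite{BBBM}). Like
\cite{BBBM}, we do not study the Cauchy problem. We use only that a
solution $\Psi(t)=(\psi,\psi_t)$ is a continuous curve in $X$ along
which $\E$ and $\Ch$ are constant.

If $\Ch(\Psi)=c>0$ and $\omega=c/\|\psi\|^2$, expanding the square
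gives
\begin{equation}\label{square}
\E(\Psi)=E_c(\psi)+\tfrac12\|\varphi+i\omega\psi\|^2,\qquad
E_c(\psi):=K(\psi)+\frac{c^2}{2\|\psi\|^2}.
\end{equation}
So the least energy at charge $c$ is $m(c):=\inf_{\psi\ne0}E_c(\psi)$,
and the states which attain it form the \emph{ground state set}
$$
\Gamma_c=\left\{(\psi,-i\omega\psi):\ E_c(\psi)=m(c),\
\omega=c/\|\psi\|^2\right\}.
$$

\subsection{Orbital stability}

\begin{definition}\label{stable}
A set $\Gamma\subset\Gamma_c$ is \emph{stable} if for each $\eps>0$
there is $\delta>0$ such that every solution with
$d(\Psi(0),\Gamma)<\delta$ and $\E(\Psi(0))<m(c)+\delta$ satisfies
$d(\Psi(t),\Gamma)<\eps$ at all times. The wave $ue^{-i\omega t}$ is
\emph{orbitally stable} if its orbit
$$
\Gamma(u,\omega)=\left\{e^{i\theta}\big(u(\cdot+y),
-i\omega u(\cdot+y)\big):\ y\in\R^N,\ \theta\in\R\right\}
$$
is stable.
\end{definition}

In \cite{BBBM} the energy is treated as a real valued function on $X$,
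and the condition on $\E(\Psi(0))$ is not written. In that setting the
two definitions agree, by the next lemma and the compactness of
$\Gamma_c$ up to translations (Theorem \ref{compact}). We include the
condition in order to cover also the potentials for which some states
in $X$ have infinite energy.

\begin{lemma}\label{continuity}
If $\E$ is finite on $X$, then it is continuous on $X$.
\end{lemma}

\subsection{Results}

As in \cite{BBBM}, the relevant charges are those at which the ratio
energy/charge can be made smaller than one.

\begin{lemma}\label{large}
There is $c_0>0$ such that $m(c)<c$ for all $c\ge c_0$.
\end{lemma}

\begin{theorem}\label{compact}
Let $m(c)<c$. If $\Ch(\Psi_n)\to c$ and $\limsup\E(\Psi_n)\le m(c)$,
then, after translations, a subsequence of $\Psi_n$ converges in $X$
to a point of $\Gamma_c$.
\end{theorem}

\begin{cor}\label{set}
Let $m(c)<c$. Then $\Gamma_c$ is nonempty and stable. Every
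$\Gamma'\subset\Gamma_c$ at positive distance from
$\Gamma_c\setminus\Gamma'$ is stable too.
\end{cor}

\begin{lemma}\label{profile}
Let $m(c)<c$. Then $\Gamma_c$ is a union of orbits $\Gamma(u,\omega)$,
where $0<\omega<1$ and $u$ is a positive, radially decreasing $C^2$
solution of (\ref{static}). These profiles $u$ are uniformly bounded
and uniformly Lipschitz.
\end{lemma}

In particular an isolated orbit in $\Gamma_c$ gives a soliton, which
is the conclusion reached in \cite{BBBM}. The last result dispenses
with isolatedness.

\begin{theorem}\label{each}
For all but countably many $c$ with $m(c)<c$, every orbit in
$\Gamma_c$ is stable.
\end{theorem}

\section{Proofs}

For $\theta>0$ the dilation $v_\theta(x)=v(\theta^{-1/N}x)$ satisfies
\begin{equation}\label{dilation}
\|v_\theta\|^2=\theta\|v\|^2,\qquad
K(v_\theta)=\theta\left[K(v)-(1-\theta^{-2/N})T(v)\right].
\end{equation}

\noindent\textbf{Proof of Lemma \ref{large}.}
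For $v=s_0\min\{1,(R+1-|x|)_+\}$, the ratio $K(v)/\|v\|^2$ tends to
$F(s_0)/s_0^2<\frac12$ as $R\to\infty$. Fix $R$ with
$K(v)<\frac12\|v\|^2$ and let $c_0=\|v\|^2$. If $\theta=c/c_0\ge1$,
then $E_c(v_\theta)\le\theta K(v)+c/2<c$. \qed

\begin{lemma}\label{keylemma}
Let $m(c)<c$ and $\rho>0$. Define $\beta$ by
$\beta\rho=m(c)-c^2/(2\rho)$. Then $\beta<\frac12$, and for all
$v\in H^1$
\begin{equation}\label{key}
D(v):=K(v)-\beta\|v\|^2\ \ge\
\Big(1-\big(\|v\|^2/\rho\big)^{2/N}\Big)\,T(v).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $m(c)<c\le\rho/2+c^2/(2\rho)$. For
$v\ne0$, (\ref{key}) is the inequality $E_c(v_\theta)\ge m(c)$ with
$\theta=\rho/\|v\|^2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{compact}.}
Let $\Psi_n=(\psi_n,\varphi_n)$ and $u_n=|\psi_n|$, so that
$K(u_n)\le K(\psi_n)\le C$ for large $n$. Fix the subcritical exponent
$p=2+4/N$.

\medskip\noindent\emph{Step I. Boundedness.}
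Choose $\delta>0$ with $F(s)\ge s^2/4$ on $[0,\delta]$. Then
$\|\nabla\psi_n\|$ and $\int_{u_n\le\delta}u_n^2$ are bounded. Hence
the gradient of $\min(u_n,\delta)^2$ is bounded in $L^1$, and the
Sobolev inequality in $W^{1,1}$ bounds the measure of
$\{u_n>\delta\}$. Poincar\'e's inequality then bounds
$\|(u_n-\delta)_+\|$, so $\psi_n$ is bounded in $H^1$.

Along a subsequence $\|u_n\|^2\to\rho$. By (\ref{square}), $\rho>0$
and, in the notation of Lemma \ref{keylemma},
\begin{equation}\label{Dn}
\limsup D(u_n)\le0 .
\end{equation}

\noindent\emph{Step II. A nonzero weak limit.}
Take $\beta<\beta'<\frac12$. By (\ref{H0}) and (\ref{H2}),
$F(s)\ge\beta's^2-C|s|^p$, so (\ref{Dn}) gives
$\liminf\|u_n\|_{L^p}>0$. Summing the Sobolev inequality over a tiling
by unit cubes $Q$, we get
$$
\|u_n\|_{L^p}^p\le C\,\|u_n\|_{H^1}^2\,\sup_Q\|u_n\|_{L^p(Q)}^{p-2}.
$$
By Rellich's theorem we may thus assume, after translations, that
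$\psi_n\to\psi\ne0$ weakly in $H^1$ and a.e. Let $u=|\psi|$; then
$\|u\|^2\le\rho$.

\medskip\noindent\emph{Step III. No mass is lost.}
Since $F(s)+s^2\to\infty$, there are arbitrarily large $M$ such that
$F(M)+M^2\le F(s)+s^2$ for all $s\ge M$. Fix one and write
$v^M=\min(v,M)$. Then
\begin{equation}\label{cut}
D(u_n^M)\le D(u_n)+2\int_{u_n>M}u_n^2\,dx\le D(u_n)+CM^{2-p},
\end{equation}
with $C$ independent of $n$ and $M$. The functions $v_n=u_n^M-u^M$ are
bounded in $H^1$ and tend to $0$ a.e., so $v_n$ and $|v_n|$ tend
weakly to $0$. For $|s|,|t|\le M$,
$$
|F(s+t)-F(s)-F(t)|
=\Big|\int_0^s\!\!\int_0^tF''(\sigma+\tau)\,d\tau\,d\sigma\Big|
\le C_M|st| .
$$
As $\int u^M|v_n|\,dx\to0$, we obtain
$$
D(u_n^M)=D(u^M)+D(v_n)+o(1),\qquad
\limsup\|v_n\|^2\le\rho-\|u^M\|^2<\rho .
$$
By (\ref{key}), $D(v_n)\ge0$ for large $n$. So (\ref{key}),
(\ref{Dn}) and (\ref{cut}) give
$$
\Big(1-\big(\|u\|^2/\rho\big)^{2/N}\Big)T(u^M)\le D(u^M)\le CM^{2-p}.
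$$
Let $M\to\infty$. Since $T(u)>0$, we conclude that $\|u\|^2=\rho$.

\medskip\noindent\emph{Step IV. Convergence in $X$.}
Now $\psi_n\to\psi$ in $L^2$, and
$\omega_n=\Ch(\Psi_n)/\|\psi_n\|^2\to c/\rho$. By (\ref{square}) and
Fatou's lemma,
$$
m(c)\ge E_c(\psi)+\limsup\left[T(\psi_n-\psi)
+\tfrac12\|\varphi_n+i\omega_n\psi_n\|^2\right].
$$
Since $E_c(\psi)\ge m(c)$, the function $\psi$ is a minimiser and the
bracket tends to $0$. \qed

\bigskip\noindent\textbf{Proof of Corollary \ref{set}.}
By Theorem \ref{compact}, $\Gamma_c$ is nonempty and bounded. If it
were unstable, there would be solutions $\Psi_n$ and times $t_n$ with
$d(\Psi_n(0),\Gamma_c)\to0$, $\limsup\E(\Psi_n(0))\le m(c)$ and
$d(\Psi_n(t_n),\Gamma_c)\ge\eps$. By the conservation laws, the
sequence $\Psi_n(t_n)$ would contradict Theorem \ref{compact}.
Finally, a small neighbourhood of $\Gamma_c$ is the disjoint union of
neighbourhoods of $\Gamma'$ and of $\Gamma_c\setminus\Gamma'$, and a
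continuous curve inside it cannot pass from one to the other. \qed

\bigskip\noindent\textbf{Proof of Lemma \ref{profile}.}
Let $\psi$ minimise $E_c$. Then so does $u=|\psi|$, and
$T(u)=T(\psi)$. Put $\rho=\|u\|^2$ and $\omega=c/\rho$.
Differentiating $E_c(u_\theta)$ at $\theta=1$ gives
$\omega c=m(c)-\frac2NT(u)<c$, so $\omega<1$.

We show that $u$ is bounded. Its symmetric decreasing rearrangement
$u^*$ satisfies $D(u^*)\le D(u)=0$, by the P\'olya--Szeg\H{o}
inequality. For $r>0$ let $v(x)=u^*\big((|x|^N+r^N)^{1/N}\big)$. This
change of variables preserves volume and does not increase the
gradient, so (\ref{key}) gives
$$
0\le D(v)\le\int_{|x|>r}
\left(\tfrac12|\nabla u^*|^2+F(u^*)-\beta|u^*|^2\right)dx .
$$
The integral over the ball $B_r$ is therefore nonpositive, whence
$\int_{B_r}|\nabla u^*|^2\le\int_{B_r}|u^*|^2$. If $\mu(r)^2$ is the
mean of $|u^*|^2$ on $B_r$, Poincar\'e's inequality on $B_r$ now gives
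$\mu(r/2)\le(1+Cr)\mu(r)$. Iterating,
$\|u\|_{L^\infty}=\lim_j\mu(2^{-j})\le C\|u\|$.

We can thus differentiate $E_c$ at $u$ along test functions, which
gives (\ref{static}). By elliptic regularity and the strong maximum
principle, $u$ is $C^2$, positive, Lipschitz, and tends to $0$ at
infinity. The bounds are uniform because $\Gamma_c$ is bounded. From
$|\nabla\psi|^2=|\nabla u|^2+u^2|\nabla(\psi/u)|^2$ we see that
$\psi/u$ is constant. It remains to quote \cite{LN}: if $f\in C^1$ and
$f'\le0$ near $0$, a positive solution of $\Delta u+f(u)=0$ in $\R^N$
which tends to $0$ at infinity is radial and decreasing about some
point. Here $f'(0)=\omega^2-1<0$. \qed

\subsection{Proof of Theorem \ref{each}}\label{single}

At a given frequency a profile is determined by its height $a=u(0)$.
We shall see that an orbit is stable unless the heights of minimisers
fill an interval, and that this happens for at most countably many
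frequencies.

Put $G_\lambda(s)=F(s)-\frac12\lambda s^2$. For $a>0$ let
$u_{a,\lambda}(r)$ be the radial solution of $\Delta u=G_\lambda'(u)$
with $u(0)=a$, that is, of
\begin{equation}\label{ode}
g(r):=-u'(r)=-r^{1-N}\int_0^rG'_\lambda(u)\,t^{N-1}dt,\qquad u(0)=a .
\end{equation}
This Volterra equation has a unique maximal solution, of class $C^1$
in $(a,\lambda)$. Let $Z_a$ be the set of $\lambda<1$ for which
$u_{a,\lambda}$ is global, nonincreasing and tends to $0$.

Let $\lambda\in Z_a$. Then $G_\lambda'(a)<0$ and $g>0$ on
$(0,\infty)$, since otherwise $u$ would be constant by uniqueness. The
function $\frac12g^2-G_\lambda(u)$ has derivative $-(N-1)g^2/r$. So
$g$ has a limit at infinity, necessarily $0$, and
\begin{equation}\label{friction}
\tfrac12g(r)^2-G_\lambda(u(r))=(N-1)\int_r^\infty\frac{g^2}{t}\,dt .
\end{equation}
In particular $G_\lambda(a)<0$, so $Z_a\subset(0,1)$ by (\ref{H2}).

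\begin{lemma}\label{analytic}
Every point $\lambda_0$ of $Z_a$ is isolated in $Z_a$ or interior to
$Z_a$.
\end{lemma}

\begin{proof}
As functions of $s=u$, the radius and the slope of a decreasing
solution satisfy
\begin{equation}\label{inverse}
\frac{dr}{ds}=-\frac1g,\qquad
\frac{dg}{ds}=\frac{G'_\lambda(s)}{g}+\frac{N-1}{r}.
\end{equation}
Now $F$ acts only on the independent variable, and the system is
holomorphic in $(r,g,\lambda)$. We solve it from both ends, taking
first $\eps>0$ small and then $\lambda$ in a small complex disc about
$\lambda_0$. Square roots are principal, and contractions refer to the
sup norm on continuous complex functions.

\emph{From $s=a$.} In terms of $h=Ng/r$, an integration by parts shows
that (\ref{ode}) is equivalent to
$$
r(s)=\Big(2N\int_s^a\frac{d\sigma}{h(\sigma)}\Big)^{1/2},\qquad
h(s)=-G'_\lambda(s)-\int_s^aG''_\lambda(\sigma)
\frac{r(\sigma)^N}{r(s)^N}\,d\sigma .
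$$
Let $h_0=-G'_{\lambda_0}(a)>0$ and consider the functions $h$ on
$[a-\eps,a]$ with $|h-h_0|\le h_0/2$. The means of $1/h$ lie in a fixed
compact disc of the right half plane. So for $s\le\sigma$ the ratio
$r(\sigma)/r(s)$ is bounded and Lipschitz in $h$, uniformly in $\eps$.
The last integral thus has size and Lipschitz constant $O(\eps)$, and
the equation for $h$ is solved by contraction. The fixed point is a
uniform limit of iterates, hence holomorphic in $\lambda$.

On $[\eps,a-\eps]$ the system (\ref{inverse}) is regular along
$u_{a,\lambda_0}$. We can therefore continue the solution to $s=\eps$,
where it takes values $r_\lambda,g_\lambda$ holomorphic in $\lambda$.
Note that $r_{\lambda_0}\to\infty$ as $\eps\to0$.

\emph{From $s=0$.} In terms of $k=g/s$, we write (\ref{friction}) on
$(0,\eps]$ as
$$
r(s)=r_\lambda+\int_s^\eps\frac{d\sigma}{\sigma k(\sigma)},\qquad
k(s)=\Big(\frac{2G_\lambda(s)}{s^2}+\frac{2(N-1)}{s^2}
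\int_0^s\frac{\sigma k(\sigma)}{r(\sigma)}\,d\sigma\Big)^{1/2}.
$$
Let $k_0=\sqrt{1-\lambda_0}$ and $|k-k_0|\le k_0/2$. Then
$\mathrm{Re}\,r(s)\ge\mathrm{Re}\,r_\lambda+C^{-1}\log(\eps/s)$, and
$r(s)$ is Lipschitz in $k$ with constant $C\log(\eps/s)$. So $k/r$ has
size and Lipschitz constant $O(1/\mathrm{Re}\,r_\lambda)$. Since
$2G_\lambda(s)/s^2$ is close to $k_0^2$, we again have a contraction,
whose fixed point $k_\lambda$ is holomorphic in $\lambda$.

For real $\lambda$ this gives a radial solution on
$[r_\lambda,\infty)$ decreasing from $\eps$ to $0$. It is the only one,
by the maximum principle, because $G'_\lambda$ increases on $[0,\eps]$.
Hence a real $\lambda$ near $\lambda_0$ lies in $Z_a$ exactly when the
holomorphic function $g_\lambda-\eps k_\lambda(\eps)$ vanishes. The
identity theorem ends the proof.
\end{proof}

\begin{lemma}\label{nostrip}
Let $I\subset(0,\infty)$ be an open interval. There are at most
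countably many $\lambda\in(0,1)$ such that, for every $a\in I$,
$u_{a,\lambda}$ is the profile of a ground state of frequency
$\sqrt\lambda$.
\end{lemma}

\begin{proof}
Otherwise one of these values, $\lambda_0$, is a limit of others. We
shall lower $\lambda$ at fixed height $a$ and reach a contradiction at
the end of the branch.

\medskip\noindent\emph{Step I. The branch.}
For $a\in I$ let
$\ell(a)=\inf\{\lambda\le\lambda_0:[\lambda,\lambda_0]\subset Z_a\}$.
By Lemma \ref{analytic}, $0\le\ell(a)<\lambda_0$ and
$\ell(a)\notin Z_a$. The graph of this function is uncountable, so it
has a non-isolated point $(a,\ell)$. Fix this point, and $a_n\to a$
with $a_n\ne a$ and $\ell(a_n)\to\ell$.

For $\lambda\in J=(\ell,\lambda_0]$ write $u=u_{a,\lambda}$ and
$\rho(\lambda)=\|u\|^2$. As $\lambda\downarrow\ell$, $u$ converges in
$C^1_{loc}$ to $u_{a,\ell}$, which is nonnegative and nonincreasing.
Since $\ell\notin Z_a$, this limit is not in $L^2$. Hence
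$\rho(\lambda)\to\infty$.

Choose $\kappa>0$ and $\delta\in(0,a)$ with $G''_\lambda\ge\kappa^2$ on
$[0,\delta]$ for all $\lambda\le\lambda_0$, and define $R=R(\lambda)$
by $u(R)=\delta$. By (\ref{friction}),
$\frac12g^2\le G_\lambda(u)-G_\lambda(a)$ everywhere, and
$g\ge\kappa u$ for $r\ge R$. So, uniformly on $J$,
\begin{equation}\label{tail}
g\le C,\qquad u(r)\le\delta e^{-\kappa(r-R)}\ \ (r\ge R),\qquad
\int_R^{R+1}g^2dr\ge\delta^2(1-e^{-\kappa})^2 .
\end{equation}
In particular $R\to\infty$ as $\lambda\downarrow\ell$. By the equation,
$g$ and $g'$ also decay exponentially.

\medskip\noindent\emph{Step II. The Morse index.}
Let $L=-\Delta+G''_\lambda(u)$ act on real radial functions in $L^2$.
For $\lambda\in J$, the derivatives $w=\partial_au$ and
$z=\partial_\lambda u$ satisfy $Lw=0$, $w(0)=1$ and $Lz=u$.

Both are limits of difference quotients $q$ of solutions decreasing to
$0$; for $w$ this holds because $\lambda\in Z_{a_n}$ for large $n$.
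Outside a fixed ball, these quotients satisfy
$-\Delta q+Vq=O(e^{-\kappa r})$ with $V\ge\kappa^2$. By the maximum
principle they are $O(e^{-\kappa r/2})$, uniformly in the increment.
Hence $w,z\in H^2$ and $\rho'=2\langle u,z\rangle$.

A regular radial solution of $L\phi=0$ is determined by $\phi(0)$. So
$0$ is a simple eigenvalue of $L$ for \emph{every} $\lambda\in J$. It
lies below the essential spectrum $[1-\lambda,\infty)$, and the
potential is continuous in $\lambda$ in the sup norm. Therefore no
other eigenvalue can cross $0$, and the number of negative eigenvalues
is constant on $J$. At $\lambda_0$ it is at most one: there $u$
minimises some $E_c$, whose second variation along test functions
$\phi\perp u$ is $\langle L\phi,\phi\rangle$.

Since $\rho\to\infty$, there is a sequence $\lambda\downarrow\ell$
along which $\rho'<0$. From now on $\lambda$ runs through this
sequence. Then $\langle Lz,z\rangle=\rho'/2<0$, and
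$\langle Lz,\phi\rangle=0$ for $\phi\perp u$. As $L$ cannot be negative
on a plane,
\begin{equation}\label{positive}
\langle L\phi,\phi\rangle\ge0\qquad
\text{for all radial }\phi\in H^1\text{ with }\phi\perp u .
\end{equation}

\noindent\emph{Step III. The profile is very flat on $B_{R/2}$.}
Put
$$
S(r)=\int_0^rug\,t^{N-1}dt,\qquad
B=\int_{R/2}^R\frac{S^2\,dr}{g^2r^{N-1}}
=\int_{R/2}^R\Big(\frac S{S'}\Big)^2u^2r^{N-1}dr .
$$
By (\ref{tail}), $S(\infty)\le CR^{N-1}$. Let $\eta$ be the continuous
function which is constant on $[0,R/2]$, equals $1$ on $[R,\infty)$,
and has $\eta'=S(\infty)S/(Bg^2r^{N-1})$ in between. Then
$\int_0^\infty\eta S'\,dr=S(\infty)-\int S\eta'\,dr=0$, that is,
$g\eta\perp u$.

Differentiating the equation gives $Lg=-(N-1)g/r^2$. So
(\ref{positive}) with $\phi=g\eta$, an integration by parts and
(\ref{tail}) yield
$$
0\le\int_0^\infty\Big(\eta'^2-\frac{N-1}{r^2}\eta^2\Big)g^2r^{N-1}dr
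\le\frac{S(\infty)^2}{B}-\frac{R^{N-3}}{C}.
$$
Thus $B\le CR^{N+1}$, and $\int_{R/2}^R(S/S')^2dr\le CR^2$ because
$u\ge\delta$ there. By H\"older's inequality,
$$
\Big(\frac R2\Big)^3\le\int_{R/2}^R\Big(\frac S{S'}\Big)^2dr\,
\Big(\int_{R/2}^R\frac{S'}S\,dr\Big)^2
\le CR^2\log^2\frac{S(R)}{S(R/2)} .
$$
We conclude that
\begin{equation}\label{flat}
S(R/2)\le CR^{N-1}e^{-\sqrt R/C}.
\end{equation}

\noindent\emph{Step IV. The contradiction.}
By (\ref{flat}), $u_{a,\ell}\equiv a$, so $G'_\ell(a)=0$. The right
side of (\ref{friction}) lies between $0$ and $C/r$, since $g\le C$ and
$\int_0^\infty g\,dr=a$. Letting $\lambda\downarrow\ell$ and then
$r\to\infty$, we get $G_\ell(a)=0$. Hence, by (\ref{friction}) at $r=0$
and (\ref{tail}),
$$
\gamma:=-G'_\lambda(a)=a(\lambda-\ell)=-\frac2a\,G_\lambda(a)
\ge\frac1{CR}.
$$
The radial function $v=(a-u)/\gamma$ satisfies $\Delta v=1+O(|v|)$ and
$v(0)=0$. So $g/\gamma=v'=r/N+O(r^3)$ on $[0,1]$, uniformly in
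$\lambda$. This gives $S(1)\ge1/(CR)$, which contradicts (\ref{flat})
for large $R$.
\end{proof}

We now prove Theorem \ref{each}. As an infimum of affine functions of
$c^2$, $m$ is concave in $c^2$, hence differentiable outside a
countable set. A minimiser $u$ provides a supporting line of slope
$1/(2\|u\|^2)$. So at a point of differentiability all ground states
have the same frequency $\omega(c)$. We consider only such $c$, with
$m(c)<c$. Let $A_c$ be the set of heights $u(0)$ of the profiles in
$\Gamma_c$.

Suppose that $A_c$ has an interior point for uncountably many $c$. Then
one interval $I$ with rational endpoints lies in $A_c$ for uncountably
many $c$. The corresponding frequencies are distinct, since
$c=\omega\|u_{a,\omega^2}\|^2$ for $a\in I$. This contradicts Lemma
\ref{nostrip}. So we may assume that $A_c$ has empty interior.

Translations and phase changes are isometries of $X$. By Theorem
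\ref{compact}, the orbits in $\Gamma_c$, with the distance $d$ between
sets, therefore form a compact space. The height $\max|\psi|$ is
injective on this space, by uniqueness for (\ref{ode}). It is
continuous, because the profiles are uniformly Lipschitz. So the space
of orbits is homeomorphic to $A_c$, and each of its points has
arbitrarily small neighbourhoods which are open and compact.

In other words, given an orbit $\Gamma\subset\Gamma_c$ and $\eps>0$,
there is a set $\Gamma'$ with $\Gamma\subset\Gamma'\subset\Gamma_c$
which lies within $\eps$ of $\Gamma$ and at positive distance from
$\Gamma_c\setminus\Gamma'$. By Corollary \ref{set}, solutions starting
close enough to $\Gamma$, in the sense of Definition \ref{stable}, stay
within $\eps$ of $\Gamma'$. They thus stay within $2\eps$ of $\Gamma$.
\qed

\subsection{Concluding proofs}

\noindent\textbf{Proof of Lemma \ref{continuity}.}
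For $k\in\mathbb Z$ let $t_k$ be a maximum point of $F$ on
$[0,2^{k+1}]$. For $j=0,1$ let $\tau_j$ equal $t_k$ on $[2^k,2^{k+1}]$
whenever $k\equiv j \pmod 2$, be affine on the remaining dyadic
intervals, and vanish at $0$. These two functions are $4$-Lipschitz,
and $F(s)\le F(\tau_0(t))+F(\tau_1(t))$ for $0\le s\le t$.

If $\psi_n\to\psi$ in $H^1$, every subsequence has a further
subsequence with $\sum\|\psi_n-\psi\|_{H^1}<\infty$. Along it,
$\psi_n\to\psi$ a.e.\ and
$|\psi_n|\le v:=|\psi|+\sum_k|\psi_k-\psi|\in H^1$. So $W(\psi_n)$ is
dominated by $F(\tau_0(v))+F(\tau_1(v))$, which is integrable because
$\tau_j(v)\in H^1$. Hence $\int W(\psi_n)\,dx\to\int W(\psi)\,dx$. \qed

\bigskip\noindent\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{large}, Corollary \ref{set} and Lemma \ref{profile}, for
each $c\ge c_0$ the set $\Gamma_c$ contains the orbit of a nonzero
standing wave. By Theorem \ref{each}, this wave is orbitally stable for
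all but countably many $c$. \qed

\end{document}
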